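\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vm}{V_{\min}}
\newcommand{\VM}{V_{\max}}
\newcommand{\fin}{f_{\rm in}}

\begin{document}
\title{Power-Law Tail and Quantum Cutoff of the Traversal Times through a Time-Modulated Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Classical particles cross an oscillating rectangular barrier with a traversal-time density that decays as $t^{-3}$. We prove that quantum mechanics changes the exponent to $5/2$, even as $\hbar\to0$, and we obtain the constant and the exact form of the cutoff at times of order $\hbar^{-2}$. The result holds for any smooth periodic modulation and for edges of any shape on the scale of the wavelength. The classical law is recovered in the limit of wide edges.
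\end{abstract}

\section{Introduction}

How long a particle takes to get through a barrier is an old question in quantum mechanics \cite{Reviews}. A standard setting for it is the rectangular barrier of oscillating height proposed by B\"uttiker and Landauer \cite{BL}. Mateos \cite{Mateos} sent against this barrier an ensemble of classical particles with equal velocities and uniformly distributed phases. He found numerically that the density of traversal times decays as $t^{-\alpha}$ with $\alpha\simeq3$, which makes a characteristic time hard to identify, and he left open what this means for the quantum problem. Later work on driven barriers has treated classical chaos and trapping \cite{LM,Koch}, or has compared classical and quantum distributions of outgoing momenta \cite{Byrd}. Rigorous studies of decay under periodic driving, such as \cite{Costin}, keep $\hbar$ fixed. To our knowledge, the quantum counterpart of the power law has not been determined.

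In this paper we determine it. Let $F(t)$ be the probability of emerging on the far side of the barrier later than $t$. Classically $F(t)$ is proportional to $t^{-2}$ at large $t$. We prove that, as $\hbar\to0$ and $t\to\infty$ with $\hbar^2t$ bounded,
\[
F(t)=C_0\,t^{-3/2}\bigl[\Theta(\Gamma_1t)+o(1)\bigr],
\]
where the constant $C_0$, the rate $\Gamma_1\propto\hbar^2$ and the function $\Theta$ are explicit.

The formula describes two regimes. (1) For $1\ll t\ll\hbar^{-2}$ it is a pure power law that does not contain $\hbar$ and yet differs from the classical one. It corresponds to $\alpha=5/2$; exponents of densities are always meant in this integrated sense. (2) At times of order $\hbar^{-2}$ the power law gives way to exponential decay, so the quantum problem does have a characteristic time. In the second regime we exclude a set of values of $1/\hbar$ of density zero. We also prove that the classical distribution returns when the edges become many wavelengths wide.

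The underlying effect is the reflection of slow particles at a downward step. The closest earlier work is that of Garrido, Goldstein, Lukkarinen and Tumulka \cite{GGLT}, who showed that this effect traps a particle on a static plateau and computed the lifetimes. Their bouncing picture suggests our exponent. A particle of small speed $q$ on the barrier has entered with probability proportional to $q$ and escapes at a rate proportional to $q^2$, and $\int q\,e^{-cq^2t}\,q\,dq\propto t^{-3/2}$. Power laws built from such rates are also known for static lattices with absorbing sites \cite{Lattice}. For our barrier this picture is only a heuristic, because the modulation couples each level to its sidebands with a strength comparable to its width. The main task is to control this coupling up to the time $\hbar^{-2}$.

We measure exit times by the probability current, which also counts the net crossings of the Bohm trajectories studied for this barrier by Leavens and Aers \cite{Leavens}. We obtain the same tail, up to a factor of two, for the probability of still being in the barrier, so the exponent does not depend on this convention.

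\section{The model and the boundary equation}

We take the mass of the particle and the width of the barrier as units. The barrier occupies $0\le x\le1$. Its height $V(t)$ is smooth, has period $\tau=2\pi/\omega$, and ranges over $[\Vm,\VM]$ with $\Vm>0$. Particles come from the left with energy $E\in(\Vm,\VM)$. We assume that $V'(t_i)\ne0$ at the crossing times $t_i$, defined by $V(t_i)=E$.

The arrival times have density $|a(t)|^2$, where $a$ is smooth, normalized, and supported in an interval shorter than the smallest gap between crossing times. We put
\[
\rho=\sum_i |a(t_i)|^2/|V'(t_i)| .
\]
The ensemble of \cite{Mateos} is the mixture of the pulses $a(t-s)$ with $s$ uniform in $[0,\tau]$. Our estimates are uniform in $s$, so they apply to this mixture with $\rho$ replaced by its average. For $V=V_0+V_1\sin\omega t$ the average is $\pi^{-1}[V_1^2-(E-V_0)^2]^{-1/2}$.

A classical particle that arrives at a time $s$ with $V(s)<E$ crosses with speed $q(s)=\sqrt{2(E-V(s))}$. The kinetic energy $E-V(s)$ has density $\rho$ at zero, and $1/q>t$ means that it lies in $(0,1/2t^2)$. Hence
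\begin{equation}\label{cl}
F_{\rm cl}(t)=\int_{V(s)<E,\ s+1/q(s)>t}|a(s)|^2ds=\frac{\rho+o(1)}{2t^2}.
\end{equation}
This elementary computation gives $\alpha=3$ exactly. Exit time and traversal time differ by a bounded amount, so they have the same tail.

For the quantum problem we use
\[
H(t)=-\tfrac{\hbar^2}{2}\partial_x^2+V(t)\,U(X),\qquad X=\operatorname{dist}(x,[0,1])/\hbar .
\]
The edge profile $U$ is piecewise continuous, with $0\le U\le1$, $U(0)=1$, and $U(X)=0$ for $X>\ell$. The case $\ell=0$ is the model of \cite{BL}. For every fixed profile the potential tends to the rectangular one as $\hbar\to0$.

Put $D=i\hbar\partial_t$, and fix $\beta\in C_c^\infty(0,\infty)$ equal to $1$ near $[\Vm/2,E+\VM]$. The incoming state is the free right-moving wave whose value at $x=-\hbar\ell$ is $\beta(D)[(2E)^{-1/4}a(t)e^{-iEt/\hbar}]$. Its norm is $1+O(\hbar)$, and the cutoff $\beta$ changes the signal only by $O(\hbar^\infty)$. Let $\psi$ be the solution of the Schr\"odinger equation asymptotic to this wave as $t\to-\infty$; it exists by Cook's method. We study
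\[
F(t)=\limsup_{t'\to\infty}\int_1^\infty\bigl(|\psi(x,t')|^2-|\psi(x,t)|^2\bigr)dx,
\qquad P(t)=\int_0^1|\psi(x,t)|^2dx .
\]

The edge will enter the answer through one function. For $v>0$, let $\chi_v$ solve $-\frac12\chi''=v(1-U)\chi$ with $\chi_v=e^{i\sqrt{2v}(X-\ell)}$ for $X\ge\ell$. Define
\[
\lambda(v)=\frac{\sqrt{2v}}{|\chi_v'(0)|^2},\qquad
\bar\lambda=\frac1\tau\int_0^\tau\lambda(V(t))\,dt .
\]
For the rectangular barrier, $\lambda(v)=(2v)^{-1/2}$.

\paragraph{Operators in the time variable.}
Let us reduce the dynamics to an equation for functions of time alone. We write $\|\cdot\|$ for the norm of $L^2(dt)$ and $\hat u(\eps)=(2\pi\hbar)^{-1/2}\int e^{i\eps t/\hbar}u\,dt$, so that $D$ is multiplication by $\eps$.

Let $\Psi$ be the class of operators $p(t,D)$ whose symbols are $\tau$-periodic in $t$, have all derivatives bounded, and have an expansion in powers of $\hbar$ with leading term $\sigma(\cdot)$. We use these standard facts \cite{Zworski}.
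\begin{itemize}
\item $\Psi$ is an algebra, and composition is local to every order in $\hbar$.
\item Each $A\in\Psi$ is uniformly bounded on every Sobolev space $H^k$, has $L^2$ norm at most $\sup|\sigma(A)|+o(1)$, and satisfies $\|[t,A]\|=O(\hbar)$.
\item If $\re\sigma(A)\ge2c>0$, then $\re A\ge c$ for small $\hbar$, and $A$ has an inverse in $\Psi$ modulo $O(\hbar^\infty)$.
\item For smooth real $\Phi$, we have $A(e^{i\Phi/\hbar}a)\sim e^{i\Phi/\hbar}\sum_k\hbar^ka_k$, with remainders in the Schwartz space. The $a_k$ are supported in $\operatorname{supp}a$ and involve the symbol only near $\eps=-\Phi'(t)$, and $a_0=\sigma(A)(t,-\Phi')a$.
\item If $b$ is smooth and constant outside a compact set, then $b(D+V)\in\Psi$, and its expansion involves only the derivatives of $b$ at $\eps+V(t)$.
\end{itemize}

We also need the larger algebra $\mathcal B$ of operators
\[
A=\sum_{j\in\mathbb Z}e^{ij\omega t}A_j(D),\qquad \sup|A_j|\le C_N(1+|j|)^{-N}\quad\text{for all }N,
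\]
with constants independent of $\hbar$. They are bounded on every $H^k$, and
\begin{equation}\label{band}
\widehat{Au}(\eps)=\sum_j (A_j\hat u)(\eps+j\hbar\omega).
\end{equation}

\paragraph{The edges.}
Let $W'=V$ and $\phi=e^{iW/\hbar}\psi$. Then $\phi$ is a free wave on $[0,1]$, and the incoming signal becomes
\[
\fin=(2E)^{-1/4}a(t)e^{i(W-Et)/\hbar}.
\]
On either side of the barrier, $-\frac12\phi_{XX}=(D+V(1-U))\phi$.

Choose a real $\varpi\in C_c^\infty$ with $\varpi(\eps)=\eps$ near $[-\VM,E]$. Choose a smooth $\beta_1>0$, constant outside a compact set, with $\beta_1(v)=(2v)^{-1/2}$ on $\operatorname{supp}\beta$. We consider the regularized edge problem
\begin{equation}\label{edge}
\begin{gathered}
-\tfrac12\phi_{XX}=\bigl(\varpi(D)+V(1-U)\bigr)\phi\quad(0<X<\ell),\\
i\phi_X(0)=w,\qquad \phi(\ell)+i\beta_1(D+V)\phi_X(\ell)=2u .
\end{gathered}
\end{equation}
Here $u$ is the signal incident from outside, and $w$ is the inward momentum operator applied to $\phi$ at the end of the plateau. Lemma \ref{valid} will show that the regularization is harmless.

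\begin{lemma}\label{edgelem}
Modulo operators in $\Psi$ of order $\hbar^\infty$, problem \eqref{edge} is solved by $\phi(X)=A(X)u+\tilde A(X)w$ with $A(X),\tilde A(X)\in\Psi$. Write $\phi(0)=2Su-Gw$ and $\gamma(t)=\sigma(G)(t,0)$. Then $\re G\ge c>0$ for small $\hbar$, and
\[
\re\gamma(t)=\lambda(V(t)),\qquad |\sigma(S)(t,0)|^2=\sqrt{2V(t)}\,\lambda(V(t)).
\]
\end{lemma}

\begin{proof}
Freeze $(t,\eps)$, and let $\chi$ solve the scalar equation with $\chi(\ell)=1$ and $\chi'(\ell)=i/\beta_1$. The current $\im(\bar\chi\chi')=1/\beta_1$ is constant, so $\chi'(0)\ne0$. The frozen boundary problem is therefore uniquely solvable for any right-hand sides. The bounds are uniform, because its coefficients range over a compact set.

Each order in $\hbar$ of \eqref{edge} is such a problem, with right-hand sides given by the lower orders. We solve them in turn and sum asymptotically. At leading order, constancy of the Wronskian $\phi\chi'-\phi'\chi$ gives
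\begin{equation}\label{GS}
\sigma(G)=\frac{i\chi(0)}{\chi'(0)},\qquad
\re\sigma(G)=\frac1{\beta_1|\chi'(0)|^2},\qquad
\sigma(S)=\frac{i}{\beta_1\chi'(0)} .
\end{equation}
Thus $\re\sigma(G)$ is bounded below. At $\eps=0$ we have $\chi=\chi_{V(t)}$, which gives the two formulas.
\end{proof}

\paragraph{The plateau.}
Consider a wave on $[0,1]$ of kinetic energy $\eps=q^2/2$ that is even ($+$) or odd ($-$) about $x=1/2$. Its edge value is $Z_\pm(\eps)w$, where
\[
Z_+=\frac iq\cot\frac q{2\hbar},\qquad Z_-=-\frac iq\tan\frac q{2\hbar}.
\]
Both functions are imaginary for real $\eps$. Matching with Lemma \ref{edgelem}, with $u=\fin$ on the left and $u=0$ on the right, we arrive at the boundary equation
\begin{equation}\label{main}
\bigl(Z_\pm(D)+G\bigr)w_\pm=f,\qquad f=S\fin .
\end{equation}
The data at $x=0$ and $x=1$, and the outgoing currents there, are
\[
\begin{gathered}
w_0=w_++w_-,\qquad w_1=w_+-w_-,\\
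g_0=2f-Gw_0,\qquad g_1=-Gw_1,\qquad J_i=-\re(\bar g_iw_i).
\end{gathered}
\]

Since $Z_\pm(D)$ is skew-adjoint, $R_\pm=(Z_\pm(D)+G)^{-1}$ exists and has norm at most $1/c$. Moreover $R_\pm\in\mathcal B$. Indeed, conjugation by a time translation $s$ changes only $G$. The conjugate of $R_\pm$ is therefore smooth and periodic in $s$, with derivatives bounded uniformly in $\hbar$. Its Fourier coefficients in $s$ decay rapidly and have the required form.

We will compare $R_\pm$ with the Fourier multipliers
\[
m_\pm(\eps)=\frac1{Z_\pm(\eps)+\bar\gamma},\qquad \bar\gamma=\frac1\tau\int_0^\tau\gamma\,dt,\qquad \re\bar\gamma=\bar\lambda .
\]
For $n\ge1$ put
\[
q_n=n\pi\hbar,\qquad \eps_n=q_n^2/2,\qquad \Gamma_n=4\bar\lambda q_n^2 .
\]
The cells $I_n=\{\eps:|q-q_n|\le\pi\hbar/2\}$ tile $[\eps_*,\infty)$, where $\eps_*=\pi^2\hbar^2/8$. On $I_n$ we use the variable $z=(\eps-\eps_n)/\hbar\Gamma_n$. At the ends of the cell, $|z|\asymp1/q_n$.

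\begin{lemma}\label{res}
Let $m$ be either of $m_\pm$.

(a) Everywhere $|m|\le C$ and $|m'|\le C\hbar^{-3}$. For $\eps\le\eps_*$ we have $|m|\le C(\hbar+|\eps|^{1/2})$ and $\hbar|m'|\le C$. For $\eps\ge\delta>0$ we have $\hbar|m'|\le C_\delta$.

(b) On a cell with $q_n\le2$, we have $|m|\le C/(1+|z|)$ and $|dm/dz|\le C/(1+z^2)$. As $q_n\to0$, uniformly for bounded $z$, one of $m_\pm$ tends to $0$ and the other to $(\bar\gamma-2i\bar\lambda z)^{-1}$.

(c) $m$ extends to a bounded analytic function in the upper half-plane.
\end{lemma}

\begin{proof}
Write $Z=iy$, so that $|m|\asymp(1+|y|)^{-1}$ and $m'=-iy'm^2$. For both parities,
\[
-\hbar y'=\frac1{2q^2}+\frac{y^2}2+\frac{\hbar y}{q^2}.
\]
Hence $\hbar|m'|\le C(1+|m|^2/|q|^2)$ when $|q|\ge\pi\hbar/2$. If in addition $\eps<0$, then $|y|\asymp1/|q|$. When $|q|\le\pi\hbar/2$, the function $1/y$ is $\hbar$ times a fixed analytic function of $\eps/\hbar^2$. This proves (a).

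On $I_n$, one parity has $y=-q^{-1}\tan((q-q_n)/2\hbar)$. So $|y|\ge c|z|$, and $y\to-2\bar\lambda z$ as $q_n\to0$. The other parity has $|y|\ge1/q\ge c|z|$. Together with $|dm/dz|\le C(q_n^2+|m|^2)$, this proves (b).

Finally, $Z_\pm=2i\hbar\sum_k(2\eps-k^2\pi^2\hbar^2)^{-1}$, summed over the even or the odd integers. So $\re Z_\pm\ge0$ in the upper half-plane, which gives (c).
\end{proof}

We now derive an identity that measures how far $w_\pm$ extends in time. Drop the parity index and put $B=G-\bar\gamma$. Equation \eqref{main} reads $w=m(D)h$ with $h=f-Bw$. The operator $1+mB$ has the uniformly bounded inverse $1-RB$. For $\xi>0$ let
\[
\theta=e^{i\xi t}-1,\qquad \eta=\hbar\xi,\qquad d(\eps)=m(\eps+\eta)-m(\eps).
\]
Since $e^{i\xi t}m(D)=m(D+\eta)e^{i\xi t}$, we have $\theta w=d\,e^{i\xi t}h+m\theta h$. Also $\|\theta f\|\le\xi\|tf\|\le C\xi$ and $\|[\theta,B]\|\le C\eta$. Therefore, in $L^2$,
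\begin{equation}\label{ident}
(1+mB)\,\theta w=d\,e^{i\xi t}h+O(\xi).
\end{equation}
Dividing by $\xi$, letting $\xi\to0$ and using Lemma \ref{res}(a), we find $\|tw_\pm\|\le C\hbar^{-2}$.

\begin{lemma}\label{valid}
Uniformly in $t$,
\[
F(t)=\int_t^\infty J_1\,dt'+O(\hbar^\infty),\qquad
P(t)=\int_t^\infty(J_0+J_1)\,dt'+O(\hbar^\infty).
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the strip $-\Vm/2\le\eps\le E$ and the curve $\eps=E-V(t)$. Near $\Sigma$ we have $\varpi(\eps)=\eps$ and $\beta(\eps+V)=1$. Let $A\in\Psi$ have symbol $O(\hbar^\infty)$ near $\Sigma$, and let $r$ be $A\fin$ or $Aw_\pm$. We claim that
\begin{equation}\label{negl}
\|r\|_{L^1}+\|r'\|_{L^1}=O(\hbar^\infty).
\end{equation}

We first show that $r=O(\hbar^\infty)$ in every $H^k$. For $A\fin$ this is among the standard facts. For $Aw_\pm$, a partition of unity applied to $a$ leaves two cases.

Suppose that $E-V>-\Vm/3$ on $\operatorname{supp}a$. Integration by parts gives $\hat f_{\rm in}=O(\hbar^N(1+|\eps|)^{-N})$ outside $[-2\Vm/5,E-\Vm/2]$. By \eqref{band} the same bound holds for $\hat w_\pm$ outside $[-\Vm/2,E]$, and the assertion follows.

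Suppose instead that $E-V<-\Vm/4$ on $\operatorname{supp}a$. For $\eps\le-\Vm/8$, both $Z_\pm$ are exponentially close to $-i/\sqrt{2|\eps|}$. Extend this function to an imaginary symbol $\tilde Z$, and let $Q\in\Psi$ invert $\tilde Z(D)+G$ modulo $O(\hbar^\infty)$. Take a cutoff $\zeta$ equal to $1$ for $\eps\le-\Vm/5$ and to $0$ for $\eps\ge-\Vm/8$. Then $\zeta(D)Qf$ solves \eqref{main} up to $O(\hbar^\infty)$ in every $H^k$. Since $R_\pm\in\mathcal B$,
\begin{equation}\label{reflected}
w_\pm=\zeta(D)QS\fin+O(\hbar^\infty),
\end{equation}
and the assertion follows again.

We also know that $\|(1+|t|)r\|\le C\hbar^{-2}$. Interpolation on unit intervals and H\"older's inequality bound the left side of \eqref{negl} by $C\|(1+|t|)r\|^{3/4}\|r\|_{H^4}^{1/4}$. This proves the claim.

Next we build a wave function. On $[0,1]$, take for each $\eps$ the solution with edge data $(\hat g_i,\hat w_i)$. It is bounded by $C\sum_i(|\hat g_i|+|\hat w_i|/\hbar)$. Fourier synthesis gives an exact solution on $[0,1]$, whose norm tends to $0$ as $t\to\pm\infty$. In the two edges use Lemma \ref{edgelem}. Beyond each edge take the free incoming wave with boundary value $\beta(D+V)u$, plus the free outgoing wave with boundary value $\beta(D+V)(\phi(\ell)-u)$.

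By the last condition in \eqref{edge}, the outer Cauchy data are $\beta(D+V)$ applied to those of the edge, up to $O(\hbar^\infty)$. All jumps at the junctions are thus sums of functions satisfying \eqref{negl}. The error $(D-\varpi(D))\phi(X)$ in the edges is $D+i$ applied to such functions. We remove the jumps by adding them, multiplied by fixed compactly supported functions of $X$, on the outer side of each junction.

The result $\tilde\phi$ lies in $H^2(\mathbb R_x)$ and solves the Schr\"odinger equation with an error $O(\hbar^\infty)$ in $L^1_tL^2_x$. As $t\to-\infty$ the outgoing waves leave their half-lines, so $\tilde\phi$ approaches the incoming wave. Duhamel's formula gives $\sup_t\|\phi-\tilde\phi\|_{L^2_x}=O(\hbar^\infty)$. The lemma now follows from the continuity equation for $\tilde\phi$.
\end{proof}

\section{Analytical results}

Let us define
\[
\Theta(v)=\frac{4v^{3/2}}{\sqrt\pi}\sum_{n\ge1}n^2e^{-n^2v}
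=\sum_{k\in\mathbb Z}\Bigl(1-\frac{2\pi^2k^2}v\Bigr)e^{-\pi^2k^2/v},\qquad\Theta(0)=1 .
\]
The two series agree by Poisson summation, and they show that $\Theta$ is bounded and continuous on $[0,\infty)$.

Let $\Omega=2\omega/\pi^2\hbar$ be the quantum $\hbar\omega$ in units of $\eps_1$. We call a sequence $\hbar\to0$ \emph{detuned} if, for each integer $j\ge1$, the distance from $j\Omega$ to the nearest perfect square tends to infinity. This excludes only a set of density zero. Indeed, it suffices that the distance exceed $\Omega^{1/4}$ for all $j\le\Omega^{1/8}$, and this fails on a subset of $[Y,2Y]$ of measure $O(Y^{13/16})$.

\begin{theorem}\label{T1}
Fix $V$, $E$, $a$ and $U$. Let $\hbar\to0$ and $T\to\infty$ in any way such that $\Gamma_1T=4\pi^2\bar\lambda\hbar^2T\to\kappa\in[0,\infty)$. If $\kappa>0$, assume that the sequence is detuned. Then
\[
T^{3/2}F(T)\to C_0\Theta(\kappa),\qquad T^{3/2}P(T)\to2C_0\Theta(\kappa),\qquad
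C_0=\frac{\sqrt\pi\,\rho\,\lambda(E)}{16\,\bar\lambda^{3/2}} .
\]
\end{theorem}

In particular, the pure power law holds in the whole range $1\ll T\ll\hbar^{-2}$ with no arithmetic condition. The second theorem shows where the law of \cite{Mateos} applies.

\begin{theorem}\label{T2}
Let $U(X)=U_1(X/\ell)$ for $X\le\ell$, where $U_1\in C^2[0,1]$, $0\le U_1\le1$, $U_1(0)=1$ and $U_1(1)=0$. At every $t$ where $F_{\rm cl}$ is continuous,
\[
\lim_{\ell\to\infty}\limsup_{\hbar\to0}|F(t)-F_{\rm cl}(t)|=0 .
\]
\end{theorem}

To prove Theorem \ref{T1}, we compute $\|\theta w_i\|$ for small $\xi$ and then invert. Fix $s>0$ and take $\xi=s/T$, so that $\xi\to0$ and $\xi\ge c\hbar^2$. All limits below are taken along the given sequence.

\paragraph{The source.}
The function $f=S\fin$ has phase $W-Et$ and leading amplitude $(2E)^{-1/4}\sigma(S)(t,E-V(t))\,a(t)$. For small $\eps$, the integral defining $\hat f(\eps)$ has at most one stationary point, given by $V(t)=E-\eps$, and it is nondegenerate. Stationary phase and Lemma \ref{edgelem} give
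\begin{equation}\label{src}
|\hat f(\eps)|^2\to\rho\,\lambda(E)\qquad(\hbar\to0,\ \eps\to0).
\end{equation}
They also give $|\hat f|\le C$ on $[-3\delta,3\delta]$ for some $\delta\in(0,1/4)$, while $|\hat f|\le C\hbar^{-1/2}$ everywhere. By \eqref{band}, every $Af$ with $A\in\mathcal B$ satisfies the same bounds with $2\delta$ in place of $3\delta$. This applies to $w$, $Bw$ and $h$.

\paragraph{The levels that matter.}
For $L\ge2$, let $\mathcal I_L$ be the union of the windows $|z|\le2L$ in those cells for which $\xi/L\le\Gamma_n\le L\xi$. These cells have $n\asymp N=\sqrt\xi/\hbar$, and each window has length $O(\hbar\xi)$, with constants depending on $L$. So $|\mathcal I_L|\le C_L\xi^{3/2}$, and $\mathcal I_L$ shrinks to $\eps=0$.

\begin{lemma}\label{conc}
If $\|u\|\le C$ and $|\hat u|\le C$ on $[-\delta,\delta]$, then
\begin{equation}\label{off}
\int_{\mathbb R\setminus\mathcal I_L}|d_\pm\hat u|^2d\eps\le\bigl(CL^{-1/2}+o(1)\bigr)\xi^{3/2}.
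\end{equation}
Moreover, for either sign,
\begin{equation}\label{diag}
\|(d_+\pm d_-)f\|^2=\frac{\pi\rho\lambda(E)}{\bar\lambda^2}\sum_n\frac{\hbar\Gamma_n\xi^2}{\xi^2+\Gamma_n^2}+o(\xi^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma \ref{res} and the bounds
\[
\sum_{\Gamma_n<Y}\hbar\Gamma_n\le CY^{3/2},\qquad
\sum_{\Gamma_n\ge Y}\hbar/\Gamma_n\le CY^{-1/2}.
\]
Let $\eps^*$ be the left end of the first cell with $\Gamma_n\ge\xi/L$. There are three regions.

For $\eps\le\eps_*-\eta$ and for $\eps\ge\delta$ we have $|d|\le C\xi$. The contribution is $O(\xi^2)$.

The interval $[\eps_*-\eta,\eps^*]$ contributes at most $C\int_{\eps_*-\eta}^{\eps^*+\eta}|m|^2$. Each cell in it gives $C\hbar\Gamma_n$, for a total of $C(\xi/L)^{3/2}$. On the two end strips of length $\eta$ we have $m\to0$, so they give $o(\eta)=o(\xi^{3/2})$.

On the remaining set $\mathcal A=[\eps^*,\delta]\setminus\mathcal I_L$ we use
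\[
\int_{\mathcal A}|d|^2\le\eta^2\int_{\mathcal A+[0,\eta]}|m'|^2 .
\]
A cell with $\Gamma_n>L\xi$ contributes at most $C/\hbar\Gamma_n$ to the last integral. In a cell with a window, the shift $\eta$ changes $z$ by at most $L$. So only $|z|\ge L$ occurs, and the contribution is at most $CL^{-3}/\hbar\Gamma_n$. The total is at most $CL^{-1/2}\xi^{3/2}$, which proves \eqref{off}.

On the windows we insert \eqref{src} and the limits of Lemma \ref{res}(b). The imaginary part of $\bar\gamma$ only translates $z$, and
\[
\int_{\mathbb R}\Bigl|\frac1{1-2i(z+b)}-\frac1{1-2iz}\Bigr|^2dz=\frac{\pi b^2}{1+b^2},\qquad b=\frac\xi{\Gamma_n}.
\]
The limiting functions obey the same bounds off the windows. Letting $L\to\infty$ gives \eqref{diag}.
\end{proof}

\paragraph{The sidebands.}
The modulation couples $\eps$ to $\eps+j\hbar\omega$. We show that the shifted energy is rarely resonant.

\begin{lemma}\label{side}
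For fixed $L$ and fixed $j\ne0$,
\[
\int_{\mathcal I_L}|m_\pm(\eps+j\hbar\omega)|^2d\eps=o(\xi^{3/2}).
\]
The same holds with $\eps+\eta$ in place of $\eps$.
\end{lemma}

\begin{proof}
The last assertion follows from the first, since $\mathcal I_L+\eta\subset\mathcal I_{2L}$. The point $\eps'=\eps+j\hbar\omega$ tends to $0$. If $\eps'\le\eps_*$, then $m_\pm(\eps')\to0$. Otherwise $\eps'$ lies in a cell $I_{n'}$, and for any fixed $K$ we have $|m_\pm(\eps')|\le C/K$ unless $|\eps'-\eps_{n'}|\le K\hbar\Gamma_{n'}$.

Call $n$ bad if this exception occurs somewhere in its window. Since $N\hbar\xi=\xi^{3/2}$, it suffices to show that for each $K$ there are $o(N)$ bad indices. A bad index satisfies $|n'^2-n^2-j\Omega|\le C\hbar(n^2+n'^2)$, and hence
\[
|n'^2-n^2-j\Omega|\le\Delta=C(1+N^2/\Omega).
\]
Because $N/\Omega\asymp\sqrt\xi\to0$, we have $\Delta=o(\Omega)$, so $|n'^2-n^2|\asymp\Omega$. Passing to subsequences leaves four cases.

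(i) $N$ is bounded, which means that $\kappa>0$. Then $n'^2-j\Omega$ is bounded. This is impossible for $j<0$, and detuning excludes it for $j>0$.

(ii) $N\to\infty$ and $N\le\Omega^{1/4}$. Then $n'^2=j\Omega+O(\Omega^{1/2})$ allows $O(1)$ values of $n'$. Each of them allows $O(1)$ values of $n$.

(iii) $\Omega^{1/4}\le N\le\Omega^{3/4}$. The nonzero integer $(n'-n)(n'+n)$ takes $O(\Delta)$ values. By the divisor bound each has $O(\Omega^{1/8})$ factorizations, and $\Delta\Omega^{1/8}=o(N)$.

(iv) $N\ge\Omega^{3/4}$. Then $|n'-n|\asymp\Omega/N$. For each value of $n'-n$, the sum $n'+n$ lies in an interval of length $O(\Delta N/\Omega)$. The count is $O(\Omega/N+\Delta)=o(N)$.
\end{proof}

\paragraph{Averaging.}
We can now replace the modulated edge by its average. We claim that
\begin{equation}\label{avg}
\|\theta w_\pm-d_\pm f\|=o(\xi^{3/4}).
\end{equation}
Substituting $h=f-Bw$ in \eqref{ident} gives
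\[
(1+mB)(\theta w-df)=-d\,e^{i\xi t}Bw-mB\,df+O(\xi).
\]
The zeroth coefficient of $B$ satisfies $B_0(\eps)=O(|\eps|+\hbar)$, so it tends to $0$ on $\mathcal I_{2L}$.

For the first term, \eqref{off} controls the complement of $\mathcal I_L$. On $\mathcal I_L$, the transform of $e^{i\xi t}Bw$ is $\sum_j(B_jm\hat h)(\eps+\eta+j\hbar\omega)$. The terms with $|j|\hbar\omega>\delta$ sum to $O(\hbar^\infty)$, and the others are bounded by $C(1+|j|)^{-2}$. Each fixed term is $o(\xi^{3/4})$ in $L^2(\mathcal I_L)$, by the smallness of $B_0$ if $j=0$ and by Lemma \ref{side} otherwise.

The second term has norm at most $\sum_j\|m(\eps-j\hbar\omega)B_j(\eps)d(\eps)\hat f(\eps)\|$, and the same estimates apply to it. Dominated convergence in $j$, followed by $L\to\infty$, proves \eqref{avg}.

The coefficients of $G-\gamma(t)$ are $O((|\eps|+\hbar)(1+|j|)^{-2})$, so \eqref{off} gives $\|(G-\gamma)d_\pm f\|=o(\xi^{3/4})$. Also $\theta m_\pm f=d_\pm f+O(\xi)$. Hence \eqref{avg} implies
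\begin{equation}\label{small}
\|\theta(G-\gamma)w_\pm\|^2+\|\theta(w_\pm-m_\pm f)\|^2=o(\xi^{3/2}).
\end{equation}

Next let $u=(d_+\pm d_-)f$ and expand $\lambda(V(t))$ in a Fourier series. For $j\ne0$ we have $\int|\hat u(\eps)\hat u(\eps+j\hbar\omega)|\,d\eps=o(\xi^{3/2})$. This follows from the Schwarz inequality, using Lemma \ref{side} on $\mathcal I_L$ and \eqref{off} elsewhere. So only the mean $\bar\lambda$ contributes to $\int\lambda(V)|u|^2dt$. With \eqref{diag} and \eqref{avg} we obtain, for $i=0,1$,
\begin{equation}\label{char}
\int2(1-\cos\xi t)\,\lambda(V(t))|w_i|^2dt=2\xi\int_0^\infty\sin(\xi t)\,F_\hbar(t)\,dt+o(\xi^{3/2}),
\end{equation}
where
\[
F_\hbar(t)=\frac{\pi\hbar\rho\lambda(E)}{2\bar\lambda}\sum_{n\ge1}\Gamma_ne^{-\Gamma_nt}=C_0t^{-3/2}\Theta(\Gamma_1t).
\]

\paragraph{End of the proof of Theorem \ref{T1}.}
We use the convergence theorem for infinitely divisible laws \cite[Theorem 8.7]{Sato} in the following form. Let $\mu_T$ be finite positive measures on $\mathbb R$, and let $\nu$ be a positive measure without atoms that integrates $\min(1,v^2)$. If
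\[
\int(1-\cos sv)\,d\mu_T(v)\to\int(1-\cos sv)\,d\nu(v)\qquad\text{for every }s,
\]
then $\mu_T(|v|\ge1)\to\nu(|v|\ge1)$. The form follows by taking the symmetrized measures as L\'evy measures.

Let $\mu_T$ be the image of $T^{3/2}\lambda(V)|w_i|^2dt$ under $t\mapsto t/T$. By \eqref{char} and dominated convergence, the hypothesis holds for the measure $\nu$ on $(0,\infty)$ with $\nu((v,\infty))=C_0v^{-3/2}\Theta(\kappa v)$. Therefore
\begin{equation}\label{tail}
T^{3/2}\int_{|t|\ge T}\lambda(V)|w_i|^2dt\to C_0\Theta(\kappa).
\end{equation}
The same theorem with $\nu=0$, applied to \eqref{small}, shows that $(G-\gamma)w_\pm$ and $w_\pm-m_\pm f$ are $o(T^{-3/4})$ in $L^2(|t|\ge T)$.

By Lemma \ref{res}(c), the operator $m_\pm(D)$ is causal. The norm of $m_\pm f$ on $t\le-T$ is thus at most a constant times that of $f$, which is $O(1/T)$. So negative times do not contribute to \eqref{tail}.

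Finally, $J_i$ differs from $\lambda(V)|w_i|^2$ by at most $(|(G-\gamma)w_i|+2|f|)\,|w_i|$. By the Schwarz inequality, the integral of this quantity over $t\ge T$ is $o(T^{-3/2})$. Hence $T^{3/2}\int_T^\infty J_i\,dt\to C_0\Theta(\kappa)$ for $i=0$ and $i=1$. Since $T=O(\hbar^{-2})$, the errors in Lemma \ref{valid} are negligible, and the theorem follows. \qed

\paragraph{Proof of Theorem \ref{T2}.}
By unitarity, $F(t)$ is a locally Lipschitz function of the incoming state, uniformly in $\hbar$ and $\ell$. Multiplying $a$ by a cutoff, we may therefore assume that $|E-V|\ge2\delta'>0$ on its support. For the part of the pulse with $V>E$, the argument for \eqref{reflected} applies with smaller margins and gives $w_1=O(\hbar^\infty)$. We may thus assume that $V<E$ on the support.

By \eqref{band}, $f$ and $w_\pm$ then have their frequencies in $[\delta',E]$, up to $O(\hbar^\infty)$. Near this range the local momentum $p=\sqrt{2(\eps+V(1-U))}$ is bounded below, and it varies on the scale $\ell$ from $q$ to $k=\sqrt{2(\eps+V)}$. The Liouville--Green approximation \cite{Olver} and \eqref{GS} give
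\[
\sigma(G)=1/q+O(1/\ell),\qquad|\sigma(S)|^2=k/q+O(1/\ell).
\]

Put $\mathcal U=e^{iq/\hbar}$, regarded as a function of $D$ on this range. Then $(Z_\pm+1/q)^{-1}=q(1\mp\mathcal U)/2$. Consequently $u=w_\pm-q(1\mp\mathcal U)f/2$ satisfies $\|(Z_\pm+G)u\|=O(1/\ell)+o(1)$, where $o(1)$ refers to $\hbar\to0$ at fixed $\ell$. On this range $\re\sigma(G)$ is bounded below independently of large $\ell$. Taking the real part of the scalar product with $u$ gives $\|u\|=O(1/\ell)+o(1)$. Up to errors of this size in $L^2$,
\[
w_1=-q\,\mathcal Uf,\qquad g_1=\mathcal Uf .
\]

By Egorov's theorem \cite{Zworski}, $\mathcal U$ delays a signal of frequency $\eps$ by $dq/d\eps=1/q$. On the curve $\eps=E-V(s)$ we have $k=\sqrt{2E}$. Hence $\re(\overline{\mathcal Uf}\,q\,\mathcal Uf)\,dt$ converges, when tested against smooth functions that are constant near $\pm\infty$, to the image of $(1+O(1/\ell))|a(s)|^2ds$ under $s\mapsto s+1/q(s)$. The limit of $|\mathcal Uf|^2dt$ is comparable to this measure and so has no atom at $t$. We may therefore test against the indicator of $(t,\infty)$, and Lemma \ref{valid} completes the proof. \qed

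\section{Concluding remarks}

We have obtained the long-time distribution of traversal times for a quantum particle incident on a modulated barrier. The classical tail $F\sim\rho/2t^2$ holds when the edges are made wide before the time is made long. For any fixed edge, the semiclassical tail is instead $C_0t^{-3/2}$, so these two limits do not commute. Late particles leave through both sides with equal probability, whereas classically all of them are transmitted.

The power law ends at the time $1/\Gamma_1$. For a rectangular barrier of width $b$ and a particle of mass $m$, this time is
\[
\frac1{\Gamma_1}=\frac{m^2b^3}{4\pi^2\hbar^2}\sqrt{\frac{2V_{\rm eff}}m},\qquad
V_{\rm eff}=\Bigl(\frac1\tau\int_0^\tau V(t)^{-1/2}dt\Bigr)^{-2}.
\]
It is the longest lifetime found in \cite{GGLT} for a static plateau of height $V_{\rm eff}$. This effective height lies below the mean height and does not depend on the frequency of the modulation. It supplies the characteristic time that the classical distribution lacks.

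Our results are asymptotic in $\hbar$, and they concern the integrated tail, not the pointwise current. They do not cover times much longer than $\hbar^{-2}$, energies at a critical value of $V$, or the barrier enclosed in a box. The shape of the cutoff when a low level is resonant with a sideband of a higher one, so that detuning fails, is also left open.

\end{document}
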